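\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{\overline{p}}
\newcommand{\wb}{\overline{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dist}{\operatorname{dist}}

\title{Dispatch Rules and Sharp Efficiency Bounds for the Merit Order\\
in Forward Electricity Markets with Uncertain Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morales and Pineda solved the two-stage stochastic dispatch in closed form for
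one flexible and one inflexible technology on a single bus. We allow any number
of technologies. We obtain a dispatch rule with one threshold per technology,
and a necessary and sufficient condition on costs for this rule to be optimal.
Without the condition, the optimal dispatch can have exponentially many regimes.
We then measure the inefficiency of the merit order, also in the presence of
transmission limits. Under virtual bidding, we find the exact worst-case cost
ratio for every set of technologies, and it does not depend on the network.
Under centralized dispatch of the uncertain supply, one inequality per pair of
technologies decides whether a loss can occur. On transport networks, we
determine the largest such loss within a factor of two, and exactly for nested
technologies. Finally, we characterize the downward reserve products that remove
the loss, which settles a precise form of a conjecture of Morales and Pineda.
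\end{abstract}

\section{Introduction}

Electricity is usually traded in two steps. A forward market accepts offers in
increasing order of marginal cost, which is known as the \emph{merit order}. A
balancing market then corrects the schedule once wind and solar output is known.
The first market ignores the cost of the corrections. It may leave idle a plant
that could cheaply have been turned down, or fully load one that could cheaply
have been turned up.

Stochastic market clearing avoids this by minimizing the expected cost of both
stages \citep{Pritchard,Morales12,Zavala,Zakeri}, but it departs from the merit
order. Other proposals keep the conventional market and tune its inputs, such as
the forward position of renewable producers \citep{Morales14,Zhao} or the reserve
requirements \citep{Dvorkin}, and measure the remaining loss numerically. Virtual
bidding, that is, financial arbitrage between the two stages, leads to the
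optimum in the model of \citet{Mather}. Its effect in richer models is studied by
\citet{KH} and \citet{Stevens}. A further line of work designs the traded
products: reserves ranked by activation price \citep{CW}, flexibility options
\citep{Spyrou}, and state-contingent contracts \citep{Hubner}.

The closest work to ours is \citet{MP}. For two conventional technologies and
unlimited transmission, their main theorem lists the optimal dispatch in a table
of fifteen rules. They also solve the merit-order market with virtual bidding and
with a centrally chosen renewable position, and give conditions under which these
markets are efficient. They close by asking whether more realistic systems reduce
the loss, and by conjecturing that markets for downward reserve could remove it.
We are not aware of a later extension of their rule to general fleets, or of
sharp bounds on the loss. We obtain four results.
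\begin{enumerate}
\item On a single bus, a one-line threshold rule gives the stochastic dispatch
for any number of technologies. We identify exactly the costs for which it does
so (Theorem~\ref{thm:rule}). For unrestricted costs, no table of polynomial
length exists (Proposition~\ref{prop:exp}).
\item For virtual bidding, we give the optimal bound on the cost ratio on all
networks, and two optimal bounds on the absolute loss (Theorem~\ref{thm:vb}).
\item For centralized dispatch, we give a necessary and sufficient condition for
efficiency on all networks. On transport networks we bound the loss, optimally
for nested technologies and within a factor of two otherwise
(Theorem~\ref{thm:cd}).
\item We determine which sets of downward reserve products restore efficiency.
Together with upward products, they restore it in every system and keep the
forward price equal to the expected balancing price (Theorem~\ref{thm:res}).
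\end{enumerate}

Section~\ref{sec:conv} sets up the conventional market, and
Section~\ref{sec:sto} treats the stochastic one. Sections~\ref{sec:vb},
\ref{sec:cd} and~\ref{sec:res} add virtual bidding, centralized dispatch and
reserves, in that order. Section~\ref{sec:end} concludes. The longer proofs are
in the appendices.

\section{The Conventional Two-stage Market (ConvM)}\label{sec:conv}

\begin{definition}[Power system]
A \emph{cost table} consists of a shortage cost $v$ and finitely many
technologies $(a_i,c_i,b_i)$ with $0\le a_i\le c_i\le b_i\le v$ and $0<c_i<v$.
Here $c_i$ is the forward marginal cost, $b_i$ is the cost of upward regulation,
and $a_i$ is the saving from downward regulation. The regulation premiums are
$d_i=c_i-a_i$ and $u_i=b_i-c_i$.

A \emph{system} with this table places each technology at a bus $n(i)$, with a
capacity $\pb_i\ge0$. Bus $n$ has a load $l_n\ge0$ and a stochastic production
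$W_n\in[0,\wb_n]$. The joint law of $W$ is arbitrary, and $\wb=\sum_n\wb_n$. The
feasible vectors of net imports form a polytope $\cN$ containing $0$. At each
bus, any shortage can be covered at unit cost $v$ and any surplus can be
discarded for free.
\end{definition}

DC networks with finite line limits are included. We speak of a \emph{transport
network} when $\cN$ is given by flow conservation and line limits alone. Radial
DC networks and the single bus ($\cN=\{0\}$) are of this kind. An
\emph{inflexible} technology is the triple $(0,c_i,v)$, since turning it down or
up is the same as discarding energy or shedding load. The system of \citet{MP} is
a single bus with technologies $I=(0,c_I,v)$ and $F=(c_F^-,c_F,c_F^+)$.

Let $x_n$ be the forward position of the stochastic producers and virtual bidders
at bus $n$. Positions are financial, and we put no bounds on them. The forward
market solves
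\begin{equation}\label{eq:fwd}
\min_{0\le p\le\pb,\ f\in\cN}\ \sum_i c_ip_i
\quad\text{s.t.}\quad \sum_{i:\,n(i)=n}p_i+x_n+f_n=l_n\quad\text{for all }n.
\end{equation}
A dispatch $p$ \emph{follows the merit order} if $p_j>0$ implies $p_i=\pb_i$
whenever $n(i)=n(j)$ and $c_i<c_j$. Every solution of \eqref{eq:fwd} does so.
Conversely, given such a $p$, choose at each bus a price $\lambda^f_n$ at which
$p$ is profit-maximizing, choose $f\in\cN$ maximizing $\lambda^f\cdot f$, and let
$x$ balance each bus. Then $p$ solves \eqref{eq:fwd} with multipliers
$\lambda^f$. We call this the \emph{completion} of $(p,\lambda^f)$.

Once $W$ is known, the balancing market chooses outputs $0\le y\le\pb$, shortages
$s\ge0$ and imports $f\in\cN$ such that
$\sum_{n(i)=n}y_i+W_n+s_n+f_n\ge l_n$ at every bus. The expected cost of both
stages is
\begin{equation}\label{eq:Z}
Z(p)=\sum_i c_ip_i+\E\min_{y,s,f}\Big\{\sum_i\big[b_i(y_i-p_i)^+-a_i(p_i-y_i)^+\big]
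+v\sum_n s_n\Big\}.
\end{equation}

For a random vector $\lambda$ of nodal prices in $[0,v]$, write $\lambda_i$ for
the price at the bus of technology $i$, and put
\[
\pi_i^1=\E\max\{\lambda_i,a_i\}-c_i,\qquad \pi_i^0=\E(\lambda_i-b_i)^+,\qquad
\Phi(\lambda)=\max_{f\in\cN}\lambda\cdot f .
\]
Thus $\pi^1_i$ and $\pi^0_i$ are the expected profits of a dispatched and of an
undispatched megawatt. With $\clip(t;a,b)=\min\{b,\max\{a,t\}\}$, their
difference is
\begin{equation}\label{eq:G}
G_i=\pi_i^1-\pi_i^0=\E\clip(\lambda_i;a_i,b_i)-c_i
=\int_{a_i}^{b_i}\Prob(\lambda_i>t)\,dt-d_i .
\end{equation}

\begin{proposition}[Expected operating cost]\label{prop:cost}
We have $Z(p)=\max_\lambda\cL(p,\lambda)$, where
\[
\cL(p,\lambda)=\E\big[\lambda\cdot(l-W)-\Phi(\lambda)\big]
-\sum_i\big[p_i\pi_i^1+(\pb_i-p_i)\pi_i^0\big].
\]
We call any maximizer a \emph{balancing price} for $p$. On a single bus, let
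$S_p(t)=\sum_{a_i\le t<b_i}p_i+\sum_{b_i\le t}\pb_i$. Then
\begin{equation}\label{eq:single}
Z(p)=\sum_i d_ip_i+\int_0^v\E\big(l-W-S_p(t)\big)^+dt,
\end{equation}
and there is a balancing price such that, for $0\le t<v$, $\lambda>t$ if and only
if $W<l-S_p(t)$.
\end{proposition}

\begin{proof}
For each realization, dualize the balance constraints in \eqref{eq:Z}. The
multipliers range over $[0,v]$. At these prices the largest profit of technology
$i$ is $p_i(\max\{\lambda_i,a_i\}-c_i)+(\pb_i-p_i)(\lambda_i-b_i)^+$, and that of
the network is $\Phi(\lambda)$. Linear programming duality gives the first claim.
On a single bus, the dual objective for one realization equals
$\sum_i d_ip_i+\int_0^\lambda(l-W-S_p(t))\,dt$. Since $S_p$ is nondecreasing and
right-continuous, the other claims follow.
\end{proof}

\section{The Stochastic Two-stage Market (StoM)}\label{sec:sto}

The stochastic market minimizes $Z$ over $0\le p\le\pb$. We call its solutions
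\emph{optimal} and denote its value by $Z^*$. The following condition is
standard; compare \citet{Pritchard} and the newsvendor description of
\citet{CWZ}.

\begin{proposition}[Optimality condition]\label{prop:kkt}
A dispatch $p$ minimizes $Z(p)+\sum_i\epsilon_ip_i$ if and only if it has a
balancing price for which $G_i\ge\epsilon_i$ whenever $p_i>0$, and
$G_i\le\epsilon_i$ whenever $p_i<\pb_i$.
\end{proposition}

\begin{proof}
The function $\cL$ is affine in $p$, with $\partial\cL/\partial p_i=-G_i$. It is
concave and continuous in $\lambda\in L^2$, hence weakly upper semicontinuous,
and the set of prices is convex and weakly compact. By Sion's minimax theorem,
$\cL+\epsilon\cdot p$ has a saddle point. The minimizers are therefore exactly
the first components of its saddle points.
\end{proof}

This condition is implicit, because the price depends on $p$. To go further, we
compare technologies in a way that is valid for every price distribution.

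\begin{definition}[Conflict]
For $c_i<c_j$, let $D_{ij}=c_j-\max\{a_i,a_j\}$ and
$U_{ij}=\min\{b_i,b_j\}-c_i$. Technologies $i$ and $j$ \emph{conflict} if
\begin{equation}\label{eq:conflict}
d_i\,u_j>D_{ij}\,U_{ij}.
\end{equation}
We also put $A_{ij}(q)=qu_j-(1-q)D_{ij}$ and $B_{ij}(q)=(1-q)d_i-qU_{ij}$.
\end{definition}

The numbers $D_{ij}$ and $U_{ij}$ are nonnegative, so $A_{ij}$ is nondecreasing
and $B_{ij}$ is nonincreasing. If $a_i\ge a_j$ and $b_i\ge b_j$, there is no
conflict. If $a_i\le a_j$ and $b_i\le b_j$, then \eqref{eq:conflict} reads
$d_iu_j>d_ju_i$.

\begin{lemma}[Pairwise comparison]\label{lem:pair}
Let $c_i<c_j$, and let both technologies face the same price $\lambda$. Define
$q\in[0,1]$ by $\E\clip(\lambda;a_i,b_j)=a_i+q(b_j-a_i)$. Then
$G_j\le A_{ij}(q)$ and $-G_i\le B_{ij}(q)$. If the two do not conflict, then
\begin{equation}\label{eq:dom}
u_jG_i\ge U_{ij}G_j .
\end{equation}
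\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\clip(\lambda;a_i,b_j)$ cannot lower $G_j$ or raise
$G_i$. On $[a_i,b_j]$, the function $\clip(\cdot\,;a_j,b_j)-c_j$ is convex with
end values $-D_{ij}$ and $u_j$. The function $\clip(\cdot\,;a_i,b_i)-c_i$ is
concave there, with end values $-d_i$ and $U_{ij}$. Comparing each with its chord
gives the two bounds. Finally,
$U_{ij}A_{ij}(q)+u_jB_{ij}(q)=(1-q)(d_iu_j-D_{ij}U_{ij})$, which gives
\eqref{eq:dom}.
\end{proof}

Call technology $i$ \emph{regular} if $d_iu_i>0$, and let $J_i=[a_i,b_i)$. Two
regular technologies \emph{cross} if their intervals meet and neither contains
the other. A regular technology $h$ \emph{encloses} a regular technology $i$ if
$J_h\supsetneq J_i$, or if $J_h=J_i$ and $c_h<c_i$. Let $O_i$ be the set of
technologies that enclose $i$; it is empty if $i$ is not regular.

\begin{theorem}[The stochastic dispatch rule for a general fleet]\label{thm:rule}
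For a cost table with distinct marginal costs, the following are equivalent.
\begin{enumerate}
\item[(i)] No two regular technologies both cross and conflict.
\item[(ii)] For all capacities and every law of $W$ on a single bus, there are
constants $L_i\in[-\infty,\infty]$ such that the dispatch
\begin{equation}\label{eq:rule}
p_i=\min\Big\{\pb_i,\ \Big(l-L_i-\sum_{h\in O_i}p_h\Big)^+\Big\}
\end{equation}
is optimal for every load $l\ge0$.
\end{enumerate}
If (i) holds and the distribution function $F$ of $W$ is continuous, the
constants are found one at a time. Start with $L_i=-\infty$ if $d_i=0$, and
$L_i=\infty$ otherwise. With $p$ given by \eqref{eq:rule}, find the least load at
which some regular $i$ with $L_i=\infty$ satisfies
\begin{equation}\label{eq:entry}
\int_{a_i}^{b_i}F\big(l-S_p(t)\big)\,dt\ge d_i
\end{equation}
while all cheaper technologies crossing $i$ are at capacity. Set
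$L_i=l-\sum_{h\in O_i}p_h$, evaluated at that load, and repeat. For general $F$,
take any limit point of the constants for $W+\eta\xi$ as $\eta\downarrow0$, where
$\xi$ is uniform on $[0,1]$ and independent of $W$.
\end{theorem}

The proof is in Appendix~\ref{app:rule}. Formula \eqref{eq:rule} is evaluated
from the outermost intervals inward.

Consider the system of \citet{MP}, with $c_F^-<c_F<c_F^+$ and a continuous
distribution. Here $I$ encloses $F$, and the theorem gives
\[
p_I=\min\{\pb_I,(l-L_I)^+\},\qquad p_F=\min\{\pb_F,(l-l_1-p_I)^+\},\qquad
l_1=F^{-1}\Big(\frac{c_F-c_F^-}{c_F^+-c_F^-}\Big),
\]
where $L_I$ is the least $z$ such that
\[
c_F^-F(z)+(c_F^+-c_F^-)F\big(z-\min\{\pb_F,(z-l_1)^+\}\big)
+(v-c_F^+)F(z-\pb_F)\ge c_I .
\]
The three branches of this inequality define their constants $l_2$, $l_3$ and
$l_4$, and we recover their rules 1--14. Their rule 15 concerns $c_I>v$.

\begin{corollary}[Fleets with a threshold rule]
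Rule \eqref{eq:rule} is optimal if any two intervals $J_i$ are nested or
disjoint. It is also optimal for any number of inflexible and flexible
technologies if the premiums $(d_i,u_i)$ of the flexible ones are all equal, or
are all of the form $(\alpha c_i,\beta c_i)$.
\end{corollary}

\begin{proof}
In the first case nothing crosses. In the second, inflexible technologies cross
nothing, and the two sides of \eqref{eq:conflict} are equal for each flexible
pair.
\end{proof}

Under (i), the rule is nondecreasing in the load, and the proof shows that $N$
technologies produce at most $2N+1$ affine regimes. Both properties fail in
general.

\begin{proposition}[Exponentially many regimes]\label{prop:exp}
For every $k\ge1$ there are a load $l_0$ and a single-bus system, with $4k+1$
technologies and $2k+1$ values of $W$, such that the following holds. For
$l_0\le l\le l_0+2^k$, every optimal dispatch assigns to one fixed technology the
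distance from $l-l_0$ to the nearest even integer.
\end{proposition}

The proof, in Appendix~\ref{app:exp}, embeds in the market a network of
\citet{DS}, which simplifies a construction of \citet{Zadeh}.

\section{The Conventional Market with Virtual Bidding (ConvM-VB)}\label{sec:vb}

Risk-neutral virtual bidders move $x$ until each forward price equals the
expected balancing price. This property is called \emph{price consistency}. Using
the completion, we may therefore call $p$ an \emph{equilibrium} if it has a
balancing price such that
\begin{equation}\label{eq:vb}
p_i>0\ \Rightarrow\ \E\lambda_i\ge c_i,\qquad
p_i<\pb_i\ \Rightarrow\ \E\lambda_i\le c_i .
\end{equation}
Define two constants of the cost table:
\[
\rho=\max\Big\{\max_i\frac{b_ic_i}{b_id_i+a_ic_i},\
\max_{i:\,d_i>0}\frac{v}{b_i}\Big\},\qquad
\Gamma=\max_i\max\Big\{\frac{a_iu_i}{b_i},\ \frac{(v-b_i)d_i}{v-a_i}\Big\}.
\]

\begin{theorem}[The exact inefficiency of virtual bidding]\label{thm:vb}
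An equilibrium exists, and every equilibrium $p$ satisfies
\begin{enumerate}
\item $Z(p)\le\rho Z^*$ on every network;
\item $Z(p)-Z^*\le\Gamma\,\wb$ on every transport network;
\item $Z(p)-Z^*\le\frac v2\sum_n\E|W_n-\E W_n|\le\frac v4\,\wb$ on every network.
\end{enumerate}
For every cost table, the constants $\rho$ and $\Gamma$ are best possible,
already on a single bus. For given $v$ and every law of $W$, the first bound in
statement~3 is the supremum of the loss over cost tables and systems. This
remains so if $p$ is replaced by the cheapest dispatch that follows the merit
order.
\end{theorem}

The proof is in Appendix~\ref{app:vb}. It compares the equilibrium with the
optimum one megawatt at a time, in the manner of the network-independent bounds
for selfish routing of \citet{Rough} and \citet{CSS}.

\begin{corollary}[Efficient virtual bidding]
Every equilibrium of every system with a given cost table is optimal if and only
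if each technology is inflexible or has $d_i=u_i=0$.
\end{corollary}

\begin{proof}
For such tables $\rho=1$. For all others $\Gamma>0$.
\end{proof}

\subsection{Example 1}

Take $v=1000$ and $c_I=30$, as in \citet{MP}. For $F=(35,35,40)$, they report a
loss of $1.8\%$ under virtual bidding (their Case~e). The worst case for these
costs is $\rho=8/7$, a loss of $14.3\%$, and $\Gamma=4.375$. For $F=(30,35,40)$,
they report $0.2\%$ (their Case~b), whereas $\rho=25$ and $\Gamma\approx4.95$.
The ratio $25$ is approached when wind rarely fails. The prospect of shortage
prices then draws in a plant that should have stayed on standby.

Statement~2 does not extend to meshed networks. Fix $0<\tau<1$. Take a DC
triangle in which line 2--3 has limit zero, and the susceptances of lines 1--2
and 1--3 are in the ratio $1-\tau$ to $\tau$. With suitable limits on these two
lines, $\cN=\{z(-1,1-\tau,\tau):|z|\le1/\tau\}$. Place the technology
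$(\frac v2,\frac v2,(1+\tau)\frac v2)$ at bus~1 and the technology
$(\frac v2,\frac v2,\frac v2)$ at bus~2, each with capacity $1/\tau$. The loads
are $(0,1/\tau,1)$. The only stochastic production is $W_3$, which equals $0$ or
$1$ with equal probability.

Let $p_1=0$, and let $\lambda=((1+\tau)\frac v2,\frac v2,v)$ if $W_3=0$ and
$\lambda=((1-\tau)\frac v2,\frac v2,0)$ otherwise. Then $\Phi(\lambda)=0$ and
$\cL(p,\lambda)=\frac v{2\tau}+\frac v2$. This is also the cost of serving bus~2
locally and shedding at bus~3. Hence $\lambda$ is a balancing price, and
\eqref{eq:vb} holds. Dispatching $p_1=1/\tau$, and running this plant when
$W_3=0$, costs only $\frac v{2\tau}+\frac v4$. The loss is thus $v/4$, the
largest that statement~3 allows, although $\Gamma\le\tau v/2$ is arbitrarily
small.

\section{The Conventional Market with Centralized Dispatch (ConvM-CD)}\label{sec:cd}

Now an operator chooses the positions $x$, and a solution of \eqref{eq:fwd}, so
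as to minimize $Z$. The resulting cost $Z^{\rm CD}$ is the minimum of $Z$ over
the dispatches that follow the merit order. For $c_i<c_j$, put
\[
\underline q_{ij}=\frac{c_i-a_i}{b_j-a_i},\qquad
\overline q_{ij}=\frac{c_j-a_i}{b_j-a_i},\qquad
\gamma_{ij}=\min_{\underline q_{ij}\le q\le\overline q_{ij}}
\max\{A_{ij}(q),B_{ij}(q)\}.
\]
Let $\gamma$ be the largest of $0$ and the numbers $\gamma_{ij}$.

\begin{theorem}[The inefficiency of the best merit-order dispatch]\label{thm:cd}
Consider a cost table with distinct marginal costs.
\begin{enumerate}
\item The equality $Z^{\rm CD}=Z^*$ holds in every system, on every network, if
and only if no two technologies conflict.
\item Let $\Gamma^{\rm CD}$ be the supremum of $(Z^{\rm CD}-Z^*)/\wb$ over all
systems on transport networks. Then $\gamma/2\le\Gamma^{\rm CD}\le\gamma$.
Moreover, $\Gamma^{\rm CD}=\gamma$ if $\gamma$ is attained by a pair whose
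intervals $[a_i,b_i]$ and $[a_j,b_j]$ are nested. The lower bounds are attained
on a single bus.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:cd}. Since \eqref{eq:conflict} is a strict
inequality, a possible loss survives small changes in the costs.

\begin{corollary}[One flexible and one inflexible technology]\label{cor:two}
In the system of \citet{MP} with $c_I<c_F$, the largest loss per megawatt of
stochastic capacity is exactly
\[
\Gamma^{\rm CD}=\Big(\frac{c_I}{c_F^+}\,(c_F^+-c_F^-)-(c_F-c_F^-)\Big)^+ .
\]
\end{corollary}

\begin{proof}
The intervals are nested, $\underline q_{IF}=c_I/c_F^+$, and
$B_{IF}(\underline q_{IF})=0$. Hence $\gamma=A_{IF}(\underline q_{IF})^+$.
\end{proof}

\subsection{Example 2}

Keep $v=1000$ and $c_I=30$. Corollary~\ref{cor:two} gives $\Gamma^{\rm CD}=3.75$
for $F=(35,35,40)$, and $\Gamma^{\rm CD}=2.5$ for $F=(30,35,40)$. For
$F=(30,35,35)$ there is no conflict, so centralized dispatch is always efficient.
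With the same costs, virtual bidding can be $\rho=1000/35\approx28.6$ times as
expensive as the optimum.

\section{The Conventional Market with Reserve Products (ConvM-R)}\label{sec:res}

We now give the conjecture of \citet{MP} a precise form. A \emph{downward
product} with strike $k>0$ is supplied by the dispatched capacity of the
technologies with $a_i\ge k$. An \emph{upward product} with strike $k$ is
supplied by the spare capacity of those with $b_i\le k$. For each traded product,
the forward market \eqref{eq:fwd} receives at each bus the corresponding
constraint
\[
\sum_{n(i)=n,\ a_i\ge k}p_i\ge R^-_{nk}\qquad\text{or}\qquad
\sum_{n(i)=n,\ b_i\le k}(\pb_i-p_i)\ge R^+_{nk},
\]
whose multiplier is the price of the product. The forward market remains
deterministic and still minimizes $\sum_i c_ip_i$. The balancing market is
unchanged. Distinguishing reserves by activation price is an idea found in
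\citet{CW} and \citet{Spyrou}. Our question is which strikes are needed.

A set of products \emph{closes the gap} for a cost table if, in every system with
that table, there are positions and requirements for which an optimal dispatch
solves the forward market.

\begin{theorem}[Reserve products that restore efficiency]\label{thm:res}
Consider a cost table with distinct marginal costs.
\begin{enumerate}
\item Downward products with a finite set $K$ of strikes close the gap if and
only if $K\cap(a_i,a_j]\ne\emptyset$ for every conflicting pair with $c_i<c_j$.
\item Downward products at the positive strikes $a_i$, together with upward
products at the strikes $b_i$, always close the gap. They do so at forward prices
that are price consistent and give every technology a nonnegative forward profit.
\item The upward products cannot be omitted from statement~2. If $d_i>0$, there
are single-bus systems in which every price-consistent outcome with downward
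products alone has a cost arbitrarily close to $v/b_i$ times $Z^*$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:res}.

\begin{corollary}[When downward reserve suffices]
Downward products can close the gap if and only if no conflicting pair with
$c_i<c_j$ has $[a_i,b_i]\subset[a_j,b_j]$. In the system of \citet{MP} with
$c_I<c_F$, one product is enough.
\end{corollary}

\begin{proof}
By statement~1, suitable strikes exist exactly when $a_i<a_j$ for all conflicting
pairs. A conflicting pair with $a_i\ge a_j$ has $b_i<b_j$. For the last claim,
use the strike $c_F^-$, which is positive if $I$ and $F$ conflict.
\end{proof}

The conjecture thus holds when the inflexible technology is the cheaper one,
which is the case that Morales and Pineda emphasize. It fails without that
assumption. For $v=1000$, the technologies $(20,30,31)$ and $(0,35,1000)$
conflict, and no set of downward products closes their gap.

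\section{Conclusions}\label{sec:end}

Inequality \eqref{eq:conflict} governs much of the relation between the merit
order and the stochastic dispatch. If no pair satisfies it, the best merit-order
dispatch is optimal. If no crossing pair satisfies it, the single-bus optimum
follows a threshold rule. The conflicting pairs also prescribe which downward
reserve products must be traded. As for more realistic systems, transmission
limits leave the worst-case cost ratio of virtual bidding unchanged, while loop
flows can magnify its absolute loss.

One constant remains undetermined. When $\gamma$ is not attained by a nested
pair, we know $\Gamma^{\rm CD}$ only within a factor of two. Our model also has
one period, linear costs and prices in $[0,v]$. The results on centralized
dispatch and reserves assume an operator who knows the law of $W$ and can act at
every bus. Unit commitment, ramping limits and zonal products are not covered.

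\appendix

\section{Proof of Theorem~\ref{thm:rule}}\label{app:rule}

\emph{(i) implies (ii), for continuous $F$.} Discard the technologies of zero
capacity. By \eqref{eq:G}, $G_i\ge0$ if $d_i=0$, and $G_i\le0$ if $u_i=0$. We
keep the former at capacity and the other irregular technologies at zero, so that
they satisfy Proposition~\ref{prop:kkt}. By Proposition~\ref{prop:cost}, we may
take
\[
G_i=\int_{J_i}F\big(l-S_p(t)\big)\,dt-d_i .
\]

We build a dispatch by raising $l$ from $0$. Each regular technology starts at
zero and is first \emph{waiting}, then \emph{active}, then \emph{full}. It
becomes active at the first load at which $G_i\ge0$ and all cheaper technologies
crossing it are full. It becomes full on reaching capacity. An active technology
is \emph{moving} if no active technology encloses it. Moving technologies grow at
rate $dp_i/dl=1$, and all others stay constant. There are at most two changes of
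state per technology, so $p$ is continuous and piecewise affine in $l$.

Two crossing technologies are never active together, because the dearer one
waits until the cheaper one is full. Hence the intervals of the moving
technologies are disjoint, and they cover the interval of every active one.
Consequently $l-S_p(t)$ has derivative $0$ in $l$ when $t$ lies in a moving
interval, and derivative $1$ otherwise. Each $G_i$ is therefore continuous and
nondecreasing in $l$, and it is constant while $i$ is active.

We claim that $G_j\le0$ as long as $j$ is not full, and argue by induction on
$c_j$. Suppose that $j$ is waiting and $G_j>0$. Then some cheaper $i$ crossing
$j$ is not full, so $G_i\le0$. By (i) this pair does not conflict, and $U_{ij}>0$
because $i$ is regular. Now \eqref{eq:dom} gives $G_j\le0$, a contradiction.
Since $G_j=-d_j<0$ at $l=0$, continuity shows that $G_j=0$ when $j$ becomes
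active. It stays zero while $j$ is active, which proves the claim. Thus $G_j\le0$
for waiting, $G_j=0$ for active, and $G_j\ge0$ for full technologies. By
Proposition~\ref{prop:kkt}, the dispatch is optimal at every load.

It remains to derive \eqref{eq:rule}. Let $z_i=l-\sum_{h\in O_i}p_h$. The
intervals of the members of $O_i$ all contain $J_i$, so at most one of them is
moving. Thus $z_i$ has derivative $0$ or $1$. While $i$ is active, it moves
exactly when no member of $O_i$ moves, that is, when $z_i$ has derivative $1$.
Let $L_i$ be the value of $z_i$ when $i$ becomes active. Then $z_i\le L_i$ while
$i$ waits, $p_i=z_i-L_i$ while it is active, and $z_i\ge L_i+\pb_i$ afterwards.
This is \eqref{eq:rule}. Up to any given load, the formula remains valid if we
put $L_i=\infty$ for the technologies still waiting. So the procedure in the
theorem finds the activation loads in their order and returns these constants.

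\emph{General $F$.} The variable $W+\eta\xi$ has a continuous distribution
function. By \eqref{eq:single}, using it changes $Z$ by at most $v\eta$,
uniformly in $p$ and $l$. The dispatch \eqref{eq:rule} depends continuously on
the constants, which range over the compact set $[-\infty,\infty]$. Every limit
point therefore gives an optimal dispatch.

\emph{(ii) implies (i).} Suppose that regular technologies with $c_i<c_j$ cross
and conflict. Then $a_i<a_j<b_i<b_j$ and $d_iu_j>d_ju_i$. Put $\alpha=a_j-a_i$,
$\beta=b_i-a_j$ and $\delta=b_j-b_i$. Choose $q_2$ with
\[
\max\Big\{\frac{d_j}{\beta+\delta},\ 1-\frac{u_i}{\beta}\Big\}<q_2<
\min\Big\{\frac{d_i}{\alpha+\beta},\ \frac{d_j}{\beta}\Big\}.
\]
This is possible: the four required inequalities are equivalent to
$d_iu_j>d_ju_i$, $d_j>0$, $u_i>0$ and $c_i<c_j$. Define $q_1$ and $q_3$ by
$\alpha q_1+\beta q_2=d_i$ and $\beta q_2+\delta q_3=d_j$. Then
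$1>q_1>q_2>q_3>0$.

Let $W$ be uniform on $[0,1]$, let $\pb_i=1+q_2-q_3$ and $\pb_j=1$, and give the
other technologies zero capacity. At the interior point $p_i=1$, $p_j=q_1-q_2$,
with $l=1+q_1$, the function $l-S_p$ takes the values $q_1,q_2,q_3$ on
$[a_i,a_j)$, $[a_j,b_i)$, $[b_i,b_j)$. Near this point $Z$ is strictly convex in
$p$, and $G_i=G_j=0$ reads
\[
\alpha(l-p_i)+\beta(l-p_i-p_j)=d_i,\qquad
\beta(l-p_i-p_j)+\delta(l-\pb_i-p_j)=d_j .
\]
For loads near $1+q_1$, the unique optimum therefore has
\[
\frac{dp_i}{dl}=\frac{\alpha(\beta+\delta)}{\alpha\beta+\alpha\delta+\beta\delta}
\in(0,1).
\]
Since $j\notin O_i$, formula \eqref{eq:rule} allows only the slopes $0$ and $1$.
\qed

\section{Proof of Proposition~\ref{prop:exp}}\label{app:exp}

We first recall the network of \citet{DS}. The network $N_0$ is an arc
$(s_0,t_0)$ of capacity $1$ and cost $0$. To obtain $N_r$ from $N_{r-1}$, add
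arcs $(s_r,s_{r-1})$ and $(t_{r-1},t_r)$ of cost $0$, and arcs $(s_r,t_{r-1})$
and $(s_{r-1},t_r)$ of cost $M_r$. All four have capacity $2^{r-1}$. Take $M_r$
larger than every slope of the minimum cost in $N_{r-1}$, as a function of the
flow value.

Consider a flow of value $x\in[0,2^r]$ from $s_r$ to $t_r$, in which the two new
free arcs carry $\alpha$ and $\beta$. It sends $z=\alpha+\beta-x$ through
$N_{r-1}$ and pays $M_r(x-z)$ on the new arcs. A minimum-cost flow makes $z$ as
large as possible, so $\alpha=\beta=\min\{x,2^{r-1}\}$ and $z=\min\{x,2^r-x\}$.
By induction, every minimum-cost flow of value $x$ in $N_k$ carries
$\dist(x,2\mathbb Z)$ on $(s_0,t_0)$.

Number the nodes $s_k,\dots,s_0,t_0,\dots,t_k$ as $0,\dots,m$, where $m=2k+1$,
and put $v=m$. Each arc $e$, of cost $g_e$, becomes a technology with the
capacity of the arc, with $a_e$ its tail and $b_e$ its head. For $h=1,\dots,m$,
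let
\[
C_h=\sum_{b_e<h}\pb_e,\qquad X_h(p)=\sum_{a_e<h\le b_e}p_e,\qquad
w_h=C_m-C_h,\qquad \theta_h=\frac{m-h+1/2}{m}.
\]
Every node except $0$ is the head of an arc, so $w_1>\dots>w_m=0$. Let $W$ be
uniform on these values, let $l_0=C_m$, and set
$d_e=\sum_{a_e<h\le b_e}\theta_h+\eta g_e$. For small $\eta>0$ we have
$0<d_e<b_e-a_e$, so this defines a cost table.

The convex function $H(y)=\E(y-W)^+$ has one-sided slopes $\theta_h\pm1/(2m)$ at
$w_h$. At load $l_0+x$, formula \eqref{eq:single} gives
\begin{align*}
Z(p)&=\sum_e d_ep_e+\sum_hH\big(w_h+x-X_h(p)\big)\\
&\ge\sum_h\big[H(w_h)+\theta_hx\big]+\eta\,g\cdot p+\frac1{2m}\sum_h|x-X_h(p)| .
\end{align*}
Equality holds if $X_h(p)=x$ for all $h$, which says that $p$ is a flow of value
$x$. By the error bound of \citet{Hoffman}, any $0\le p\le\pb$ lies within
distance $C\sum_h|x-X_h(p)|$ of such a flow, where $C$ does not depend on
$x\in[0,2^k]$. If $\eta C\|g\|<1/(2m)$, the optimal dispatches are therefore
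exactly the minimum-cost flows. \qed

\section{Proof of Theorem~\ref{thm:vb}}\label{app:vb}

We use two lemmas. A \emph{plan} is a dispatch $p'$ together with feasible
balancing actions $(y,s,f)$ for each realization. Let $Z'$ be its expected cost.
For the \emph{layer} $z\in(0,\pb_i)$ of technology $i$, let $T=\{y_i>z\}$ and
$q=\Prob(T)$. The cost of the layer is $\kappa_i(z)=d_i+a_iq$ if $z<p_i'$, and
$\kappa_i(z)=b_iq$ otherwise. Writing $y_i=\int_0^{\pb_i}\one_T\,dz$ in
\eqref{eq:Z}, we get
\begin{equation}\label{eq:layers}
Z'=\sum_i\int_0^{\pb_i}\kappa_i(z)\,dz+v\sum_n\E s_n .
\end{equation}

\begin{lemma}[Comparison by layers]\label{lem:layer}
If $\lambda$ is a balancing price for $p$, then
$Z(p)-Z'\le\sum_i\int_0^{\pb_i}r_i(z)\,dz$, where
\[
r_i(z)=\begin{cases}
\E[\lambda_i\one_T]-\kappa_i(z)-\pi_i^0&\text{if }p_i<z<p_i',\\
\E[\lambda_i\one_T]-\kappa_i(z)-\pi_i^1&\text{if }p_i'<z<p_i,\\
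0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Feasibility of the plan gives
$\lambda\cdot(l-W)-\Phi(\lambda)\le\sum_i\lambda_iy_i+v\sum_ns_n$. Insert this in
$Z(p)=\cL(p,\lambda)$ and subtract \eqref{eq:layers}. Each layer contributes
$\E[\lambda_i\one_T]-\kappa_i(z)$, minus $\pi_i^1$ if $z<p_i$ and minus $\pi_i^0$
if $z>p_i$. We have
\begin{equation}\label{eq:best}
\E[\lambda_i\one_T]-(d_i+a_iq)\le\pi_i^1,\qquad
\E[\lambda_i\one_T]-b_iq\le\pi_i^0 .
\end{equation}
So the contribution is nonpositive wherever $p$ and $p'$ treat the layer alike.
\end{proof}

The next lemma is an instance of the comparative statics of network flows; see
\citet{GV}.

\begin{lemma}[Uncertain layers]\label{lem:range}
On a transport network, there are plans with $Z'$ arbitrarily close to $Z^*$ in
which the layers with $0<q<1$ have total length at most $\wb$.
\end{lemma}

\begin{proof}
Let $p'$ be optimal. The balancing problem is a flow problem with separable
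convex costs, in which generation, shortage and disposal are arcs joining the
buses to one extra node $o$. Add $\eta$ times the sum of the squared arc flows to
the cost. The solution becomes unique, and its true cost exceeds the optimum by
$O(\eta)$.

Let $\varphi$ and $\varphi'$ be the solutions for realizations $w\le w'$.
Decompose $\varphi'-\varphi$ into cycles and simple paths that agree with it in
sign. The paths run from the buses to $o$ and carry $\sum_n(w_n'-w_n)$ in total.
If there were a cycle $\zeta$, then $\varphi+\zeta$ and $\varphi'-\zeta$ would be
feasible and, by separable convexity, no more costly in sum. This contradicts
uniqueness. A simple path uses at most one generation arc, and uses it backwards.
Hence $y(w')\le y(w)$, and the total decrease is at most $\sum_n(w'_n-w_n)$. So
$y_i$ always lies between its values at $W=(\wb_n)_n$ and at $W=0$, and these
ranges have total length at most $\wb$. Layers outside the ranges have
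$q\in\{0,1\}$.
\end{proof}

\emph{Existence.} The set of vectors $\E\lambda$, for balancing prices $\lambda$
of $p$, is nonempty and convex. It has a closed graph in $p$, because the prices
form a weakly compact set, $\cL$ is weakly upper semicontinuous in $\lambda$, and
$\cL$ is uniformly Lipschitz in $p$. The set of dispatches satisfying
\eqref{eq:vb} for a given vector $\E\lambda$ is also nonempty and convex, with a
closed graph. Kakutani's theorem gives an equilibrium.

\emph{Statements 1 and 2.} We drop the index $i$. If $p<z<p'$, then
$\kappa=d+aq$ and $\E\lambda\le c$, so
\[
r+\kappa\le\E[\min\{\lambda,b\}\one_T]\le\min\{bq,c\}.
\]
Both the difference and the ratio between the right side and $\kappa$ are largest
at $q=c/b$. Their values there are $au/b$ and $bc/(bd+ac)\ge1$.

If $p'<z<p$, then $\kappa=bq$ and $\pi^1\ge\E\lambda-c\ge0$. Together with
\eqref{eq:best}, this gives
\[
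r+\kappa=\E[\lambda\one_T]-\pi^1\le\min\{d+aq,\ vq\}.
\]
The right side exceeds $\kappa$ by at most $(v-b)d/(v-a)$, the excess at
$q=d/(v-a)$. It is at most $(v/b)\kappa$, and at most $\kappa$ if $d=0$.

In all cases, $r\le(\rho-1)\kappa$ and $r\le\Gamma$. The two displays also give
$r\le0$ when $q\in\{0,1\}$. Statement~1 follows from Lemma~\ref{lem:layer} and
\eqref{eq:layers}, applied to an optimal plan. Statement~2 follows from
Lemmas~\ref{lem:layer} and~\ref{lem:range}.

\emph{Statement 3.} Let $\mu=\E\lambda$. Using the constant price $\mu$ in
Proposition~\ref{prop:cost}, we get
\[
Z^*\ge\mu\cdot(l-\E W)-\Phi(\mu)-\sum_i\pb_i(\mu_i-c_i)^+ .
\]
By \eqref{eq:vb},
$p_i\pi_i^1+(\pb_i-p_i)\pi_i^0\ge p_i(\mu_i-c_i)=\pb_i(\mu_i-c_i)^+$. Also
$\E\Phi(\lambda)\ge\Phi(\mu)$ by convexity. Therefore
\[
Z(p)-Z^*\le\E[\lambda\cdot(\E W-W)]\le v\sum_n\E(\E W_n-W_n)^+
=\frac v2\sum_n\E|W_n-\E W_n| .
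\]
A variable in $[0,\wb_n]$ has mean absolute deviation at most $\wb_n/2$.

\emph{Sharpness of $\rho$ and $\Gamma$.} On a single bus, give one technology
$(a,c,b)$ capacity $1$ and the others capacity $0$. Let $W=0$ with probability
$q$, and $W=1$ otherwise. At $l=1$,
\[
Z(p)=p\,(d+aq)+(1-p)\,bq .
\]
If $l$ is slightly below $1$, the balancing price is at most $b$ when $W=0$ and
is zero otherwise. For $q<c/b$, the only equilibrium is then $p=0$. As
$l\uparrow1$ and $q\uparrow c/b$, the loss tends to $au/b$ and the ratio tends to
$bc/(bd+ac)$.

If $l$ is slightly above $1$, the price is $v$ when $W=0$ and is at least $a$
otherwise. For $q>d/(v-a)$ we get $\E\lambda>c$ for every dispatch, so the only
equilibrium is $p=1$. As $l\downarrow1$ and $q\downarrow d/(v-a)$, the loss tends
to $(v-b)d/(v-a)$. If $d>0$, the ratio tends to $v/b$.

\emph{Sharpness of statement 3.} Taking $\cN=\{0\}$, it suffices to treat one bus
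with a nonconstant $W$. Let $l=\wb$, $Y=l-W$ and $c=v\,\Prob(Y>\E Y)$. Install
the technologies $(0,c-\eta,v)$ and $(c,c,v)$, each with capacity $l$.
Dispatching only the second, fully, gives $Z^*\le c\,\E Y$. A merit-order
dispatch either leaves the second at zero or dispatches the first fully. In both
cases it costs at least
\[
\min_{0\le P\le l}\big[cP+v\,\E(Y-P)^+\big]-\eta l
=c\,\E Y+v\,\E(Y-\E Y)^+-\eta l ,
\]
since our choice of $c$ makes $P=\E Y$ a minimizer. Equilibria follow the merit
order, so letting $\eta\downarrow0$ proves both claims. \qed

\section{Proof of Theorem~\ref{thm:cd}}\label{app:cd}

\begin{lemma}[Priorities]\label{lem:prio}
Let $\prec$ be a transitive relation such that $i\prec j$ only if $n(i)=n(j)$,
$c_i<c_j$, and the pair does not conflict. Then some optimal dispatch has
$p_i=\pb_i$ whenever $i\prec j$ and $p_j>0$.
\end{lemma}

\begin{proof}
Let $\epsilon_i=\eta e^{Mc_i}$, with $M$ so large that
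$U_{ij}\epsilon_j>u_j\epsilon_i$ whenever $c_i<c_j$ and $U_{ij}>0$. Let $p$
minimize $Z(p)+\epsilon\cdot p$. Suppose that $i\prec j$, $p_j>0$ and
$p_i<\pb_i$. By Proposition~\ref{prop:kkt}, $G_j\ge\epsilon_j>0$ and
$G_i\le\epsilon_i$. In particular $u_j>0$. By \eqref{eq:dom},
$U_{ij}\epsilon_j\le u_j\epsilon_i$. This forces $U_{ij}=0$, that is, $u_i=0$.
The absence of conflict then gives $d_i=0$. Hence $G_i$ vanishes for every price,
and $Z$ does not depend on $p_i$.

Raise every such $i$ to capacity. By transitivity, this creates no new violation.
The resulting dispatch has the required property and costs at most
$Z^*+O(\eta)$. The property is closed, so we may let $\eta\downarrow0$.
\end{proof}

\emph{Statement 1.} If there is no conflict, apply Lemma~\ref{lem:prio} to the
order of marginal costs at each bus. Conversely, suppose that $i$ and $j$
conflict. Then $A_{ij}$ and $B_{ij}$ are both positive at any $q$ with
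$D_{ij}/u_j<q/(1-q)<d_i/U_{ij}$, where $d_i/0=\infty$. By monotonicity, their
maximum is positive on $[0,1]$. So $\gamma_{ij}>0$, and the lower bound below
gives a system with $Z^{\rm CD}>Z^*$.

\emph{Upper bound in statement 2.} Adding small independent uniform variables to
the $W_n$ changes $\wb$ and all costs by arbitrarily little. So we may assume
that $W$ has a density. For fixed $p$, the optimal balancing cost is convex in
the realization, hence differentiable almost everywhere. The balancing price is
therefore almost surely unique. By closedness of the set of maximizers and
dominated convergence, $\pi_i^1$, $G_i$ and $\E\min\{\lambda_i,b_i\}$ are
continuous in $p$.

A merit-order dispatch is determined by its vector $P$ of bus totals, which
ranges over a box. For each bus $n$, define two relatively open subsets of the
box:
\begin{itemize}
\item $P\in V_n^+$ if some $i$ at bus $n$ with $p_i>0$ has $\pi_i^1<0$ or
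$G_i<-\gamma$;
\item $P\in V_n^-$ if some $j$ at bus $n$ with $p_j<\pb_j$ has
$\E\min\{\lambda_j,b_j\}>c_j$ or $G_j>\gamma$.
\end{itemize}
These sets are disjoint. Indeed, suppose that $i$ and $j$ are as above. Then
$G_i<0<G_j$, so $i\ne j$, and the merit order gives $c_i<c_j$. Let $q^0$ attain
the minimum that defines $\gamma_{ij}$, and let $q$ be as in
Lemma~\ref{lem:pair}. If $\pi_i^1<0$, then $q<\underline q_{ij}\le q^0$. If
$G_i<-\gamma$, then $B_{ij}(q)>\gamma\ge B_{ij}(q^0)$, and again $q<q^0$. In the
same way, the condition on $j$ gives $q>\overline q_{ij}\ge q^0$ or
$A_{ij}(q)>A_{ij}(q^0)$. Thus $q>q^0$, a contradiction.

Let $\psi_n(P)$ be the distance from $P$ to the complement of $V_n^-$, minus its
distance to the complement of $V_n^+$, both taken within the box. This function
is continuous. It is nonnegative on the face $P_n=0$ and nonpositive on the
opposite face. By the Poincar\'e--Miranda theorem, the $\psi_n$ have a common
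zero. By disjointness, this point lies in none of the sets $V_n^\pm$.

Apply Lemma~\ref{lem:layer} to the corresponding dispatch $p$.
\begin{itemize}
\item If $p_i<z<p_i'$, then $r\le G_i\le\gamma$ by \eqref{eq:best}. A layer with
$q=0$ has $r\le0$, and one with $q=1$ has
$r=\E\min\{\lambda_i,b_i\}-c_i\le0$.
\item If $p_i'<z<p_i$, then $r\le-G_i\le\gamma$. A layer with $q=0$ has
$r=-\pi_i^1\le0$, and one with $q=1$ has $r\le c_i-b_i\le0$.
\end{itemize}
Lemma~\ref{lem:range} now gives $Z(p)-Z^*\le\gamma\wb$.

\emph{Lower bound in statement 2.} Fix a pair with $\gamma_{ij}>0$, and drop the
subscripts $ij$ from $A$, $B$, $\underline q$ and $\overline q$. Direct
substitution gives
\begin{equation}\label{eq:ends}
B(\underline q)=\underline q\,(b_j-b_i)^+,\qquad
A(\overline q)=(1-\overline q)(a_j-a_i)^+ .
\end{equation}
We use a single bus on which only $i$ and $j$ have positive capacity. Let $l=1$,
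let $W=0$ with probability $q$, and let $W=1$ otherwise. A merit-order dispatch
has $p_j=0$ or $p_i=\pb_i$. There are three cases.

a) $A(\underline q)\ge B(\underline q)$. Take $q=\underline q$, and write $A,B$
for the values there. Then $\gamma_{ij}=A>0$, so $a_i<a_j$ by \eqref{eq:ends}.
Thus
\[
d_i+a_iq=b_jq,\qquad d_j+a_jq=b_jq-A,\qquad b_iq\ge b_jq-B .
\]
Let $\pb_i=A/(A+B)$ and $\pb_j=1$. Dispatching only $j$, fully, gives
$Z^*\le b_jq-A$. If $p_j=0$, each megawatt supplied by $i$ has an expected cost
of at least $b_jq-B$, and every other one costs at least $b_jq$. The loss is then
at least $A-\pb_iB$. If $p_i=\pb_i$, the balancing market uses $i$ first, because
$a_i<a_j$. Its megawatts cost $b_jq$ each and the others at least $b_jq-A$, so
the loss is at least $\pb_iA$. Both bounds equal
$A^2/(A+B)\ge\gamma_{ij}/2$, and they equal $\gamma_{ij}$ if $B=0$.

b) $B(\overline q)\ge A(\overline q)$. Consider the substitution
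\[
(a,c,b)\mapsto(v-b,\,v-c,\,v-a),\quad p\mapsto\pb-p,\quad W\mapsto1-W,\quad
l\mapsto\pb_i+\pb_j+1-l .
\]
It replaces $l-W-S_p(t)$ by $-(l-W-S_p(v-t))$ for almost every $t$. Using
$(-y)^+=y^+-y$ in \eqref{eq:single}, we see that it changes $Z$ by a constant. It
maps merit-order dispatches to merit-order dispatches. It also exchanges $A(q)$
with $B(1-q)$, and $\underline q$ with $1-\overline q$. So this case reduces to
case~a).

c) Otherwise, $A(q)=B(q)=\gamma_{ij}$ for some
$q\in(\underline q,\overline q)$. By \eqref{eq:ends}, $a_i<a_j$ and $b_i<b_j$.
Let $\pb_i=\pb_j=1/2$. Both technologies run fully when $W=0$, so $Z(p)$ equals a
constant plus $\gamma_{ij}(p_i-p_j)$. The best merit-order dispatch loses
$\gamma_{ij}/2$.

Finally, suppose that the intervals are nested. If $b_j\le b_i$, then
$B(\underline q)=0$ and $B\le0$ on $[\underline q,\overline q]$. So
$\gamma_{ij}>0$ puts us in case~a) with $B=0$. If $a_j\le a_i$, the symmetric
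argument applies in case~b). In both situations the loss is at least
$\gamma_{ij}$. \qed

\section{Proof of Theorem~\ref{thm:res}}\label{app:res}

\emph{Statement 1.} Suppose that $K$ misses $(a_i,a_j]$ for a conflicting pair.
Then $i$ qualifies for every product for which $j$ does. If both are at one bus,
shifting dispatch from $j$ to $i$ keeps the forward market feasible and lowers
its cost. Every forward solution therefore has $p_j=0$ or $p_i=\pb_i$. In the
systems of Appendix~\ref{app:cd}, no such dispatch is optimal.

Conversely, suppose that $K=\{k_1<\dots<k_m\}$ meets all these intervals. Let
$\nu(i)$ be the number of strikes not exceeding $a_i$. Put $i\prec j$ if
$n(i)=n(j)$, $c_i<c_j$ and $\nu(i)\ge\nu(j)$. This relation is transitive and
contains no conflicting pair. Let $p$ be the optimal dispatch given by
Lemma~\ref{lem:prio}, and set each requirement equal to the amount that $p$
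supplies. At each bus, and for $r=0,\dots,m$, define
\[
\tau_r=\max\big(\{0\}\cup\{c_j:\ j\text{ is at this bus},\ p_j>0,\
\nu(j)\le r\}\big).
\]
Price energy at $\tau_0$, and price the product $k_r$ at
$\tau_r-\tau_{r-1}\ge0$. A dispatched megawatt of $i$ then earns $\tau_{\nu(i)}$.
If $p_i>0$, then $c_i\le\tau_{\nu(i)}$ by definition. If $p_i<\pb_i$, then
$c_i\ge\tau_{\nu(i)}$, since otherwise $i\prec j$ for some dispatched $j$. With
the completion for these energy prices, all optimality conditions of the forward
market hold at $p$.

\emph{Statement 2.} Take an optimal $p$ and the price $\lambda$ given by
Proposition~\ref{prop:kkt}. Again set each requirement to the amount that $p$
supplies. At bus $n$, price energy at $\E\lambda_n$. Price the downward strikes
$k_1<k_2<\cdots$ and the upward strikes $k_1'<k_2'<\cdots$ at
\[
\E(k_r-\lambda_n)^+-\E(k_{r-1}-\lambda_n)^+\qquad\text{and}\qquad
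\E(\lambda_n-k_r')^+-\E(\lambda_n-k'_{r+1})^+ ,
\]
respectively. Here $k_0=0$, and the last upward strike is followed by $v$. These
prices are nonnegative, and their sums telescope. A dispatched megawatt of $i$
makes the forward profit $\E\lambda_i+\E(a_i-\lambda_i)^+-c_i=\pi_i^1$, and a
spare one makes $\pi_i^0$. By Proposition~\ref{prop:kkt}, $p_i$ maximizes the
forward profit of $i$, which equals $\pb_i\max\{\pi_i^1,\pi_i^0\}\ge0$. With the
completion, the optimality conditions of the forward market hold again.

\emph{Statement 3.} Use the one-technology system of Appendix~\ref{app:vb} with
$l$ slightly above $1$. There $\E\lambda>c_i$ for every dispatch. A
price-consistent energy price thus exceeds $c_i$, and downward products only add
to the revenue of a dispatched megawatt. So $p_i=1$ in every such outcome, and
the cost ratio tends to $v/b_i$. \qed

\end{document}
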